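\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\def\lotimes{\otimes^{\mathrm L}}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\P{\mathcal P}
\def\T{\mathcal T}
\def\U{\mathcal U}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\Z{\mathbb Z}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

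\subjclass{18G80, 16E35, 16E45}
\keywords{silting object, cluster tilting object, Calabi-Yau completion, hereditary algebra, $\F$-liftable Calabi-Yau dg algebra}

\begin{document}
\title[$\F$-liftability and silting correspondences via truncations]{$\F$-liftable Calabi-Yau dg algebras and silting correspondences via truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanihara and Iyama showed that a Calabi-Yau dg algebra $\Pi$ with hereditary $H^0\Pi$ is $\F$-liftable exactly when it is the Calabi-Yau completion of $H^0\Pi$. We give a short direct proof of this classification in its full generality. The quasi-isomorphism with the completion is obtained by dualizing the kernel of $\Pi\to H^0\Pi$. The proof needs neither the Keller-Reiten theorem, nor uniqueness of dg enhancements, nor Auslander-Reiten quivers, and it treats all representation types at once.

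We also reprove their two silting correspondences. In particular, the cluster tilting subcategory attached to a $d$-silting object is obtained from a single filtration by fundamental domains.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Silting objects in derived categories and cluster tilting objects in cluster categories are linked by a construction of Amiot \cite{Am} and Guo \cite{Gu1}. Let $\Pi$ be a $(d+1)$-Calabi-Yau dg algebra over a field $k$. Assume that it is \emph{connective} ($H^{>0}\Pi=0$) and \emph{$H^0$-finite} ($\dim_kH^0\Pi<\infty$). Then the projection
\[\pi\colon\per\Pi\to\C(\Pi):=\per\Pi/\pvd\Pi\]
to the \emph{cluster category} turns silting objects into $d$-cluster tilting objects. It also identifies $\C(\Pi)$, as an additive category, with the \emph{fundamental domain}
\[\F:=\add\Pi*\add\Pi[1]*\cdots*\add\Pi[d-1].\]
Hanihara and Iyama \cite{HI} studied this link in both directions: they constructed cluster tilting objects from silting objects, and they determined, when $H^0\Pi$ is hereditary, whether one can go back within $\F$. The aim of this paper is to give simpler proofs of their main results. Section \ref{intro lift} presents the classification, which has by far the deepest proof in \cite{HI} and is our principal concern. Section \ref{intro corr} presents the correspondences.

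\subsection{$\F$-liftable Calabi-Yau dg algebras}\label{intro lift}
The following notion comes from a question of Iyama and Yang \cite{IYa}.

\begin{Def}[\cite{HI}]
The dg algebra $\Pi$ is \emph{$\F$-liftable} if every $T\in\F$ for which $\pi T$ is $d$-cluster tilting is a silting object of $\per\Pi$.
\end{Def}

We write $\C_d(A)$ for the $d$-cluster category of a hereditary algebra $A$, and $\Pi_{d+1}(A)$ for its $(d+1)$-Calabi-Yau completion, see Section \ref{prelim CY}.

\begin{Thm}[{\cite[Theorems 1.9 and 6.4]{HI}}]\label{main}
Let $k$ be perfect and $d\ge2$. For an $H^0$-finite connective $(d+1)$-Calabi-Yau dg algebra $\Pi$ with hereditary $A:=H^0\Pi$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\Pi$ is $\F$-liftable.
\item[(b)] $H^{-i}\Pi=0$ whenever $1\le i\le d-2$.
\item[(c)] Some triangle equivalence $\C(\Pi)\simeq\C_d(A)$ sends $\Pi$ to $A$.
\item[(d)] $\Pi$ and $\Pi_{d+1}(A)$ are quasi-equivalent.
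\end{enumerate}
\end{Thm}

The proof in \cite{HI}, the only earlier one we know, follows the cycle (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(a). It depends on the following results.
\begin{itemize}
\item[(I)] The recognition theorem of Keller and Reiten \cite{KR}, for (b)$\Rightarrow$(c).
\item[(II)] Uniqueness of the dg enhancement of $\C_d(A)$, for (c)$\Rightarrow$(d). This combines a theorem of Muro \cite{Mu} in finite representation type with one of Hanihara \cite{Ha1} in infinite type.
\item[(III)] The structure of the Auslander-Reiten quiver of $\C_d(A)$ and Riedtmann's covering theory \cite{Ri}, which serve to lift autoequivalences of $\C_d(A)$, again for (c)$\Rightarrow$(d).
\item[(IV)] The description of the cluster tilting objects of $\C_d(A)$ by Buan, Reiten and Thomas \cite{BRT}, for (d)$\Rightarrow$(a).
\end{itemize}

We use none of these, and no result of \cite{HI}. What we quote about Calabi-Yau dg algebras is the foundational material in Theorem \ref{basic}, all of which is also used in \cite{HI}. The saving comes from never having to recover a dg algebra from a triangulated category. We prove
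\[\text{(a)}\Leftrightarrow\text{(b)}\qquad\text{and}\qquad\text{(b)}\Rightarrow\text{(d)}\Rightarrow\text{(c)}\Rightarrow\text{(b)},\]
where the last two implications are routine. For (b)$\Rightarrow$(d), we split the projection $\Pi\to A$ and show that its kernel is $\Theta\otimes_A\Pi$, where $\Theta$ is the shifted inverse dualizing bimodule of $A$ (Proposition \ref{key}). The resulting recursion $\Pi\simeq A\oplus(\Theta\otimes_A\Pi)$ forces $\Pi$ to be the tensor algebra of $\Theta$. For (b)$\Rightarrow$(a), a positive self-extension of $T$ would give two non-zero $\Ext$ groups over $A$ whose degrees add up to $d+1\ge3$.

Several ideas have precedents. Our (a)$\Rightarrow$(b) is a condensed form of \cite[Proposition 5.4, Lemma 6.7]{HI}. Lemma \ref{compare} is a variant of exact sequences of Amiot \cite[Section 2]{Am} and Guo \cite[Section 8]{Gu2}. Liftability for $d=2$ is due to Keller and Nicol\'as (see \cite{IYa}). It is also proved in \cite{Gu2}, which treats acyclic quivers as well. Lemma \ref{section} is an elementary substitute for the obstruction theory of \cite{Ke1,RV}. Calabi-Yau algebras carrying a suitable extra grading were recognized as tensor algebras in \cite{MM,AIR,Ha2}, but no such grading is given here. In infinite representation type, \cite{Ha1} reaches a tensor algebra through intrinsic formality. General structure theorems in terms of completed minimal models are found in \cite{V,KL,To}.

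\subsection{Silting correspondences}\label{intro corr}
Let $\T$ be a $k$-linear Hom-finite Krull-Schmidt triangulated category with Serre functor $\nu$, and put $\nu_d:=\nu[-d]$ for $d\ge1$.

\begin{Def}[\cite{HI}]
A silting object $P\in\T$ is \emph{$d$-silting} if $\Hom_\T(P,\nu_d^{-1}P[>\!0])=0$. It \emph{has an adjacent t-structure} if $\{X\mid\Hom_\T(P,X[>\!0])=0\}$ is the aisle of a t-structure. The category $\T$ is \emph{$\nu_d$-finite} if any $X,Y\in\T$ satisfy $\Hom_\T(X,\nu_d^{-n}Y[\ge\!0])=0$ for $n\gg0$.
\end{Def}

The next theorem extends results of \cite{Iy,DI} on tilting objects.

\begin{Thm}[{\cite[Theorem 1.2]{HI}}, Silting-CT correspondence]\label{orbit}
Suppose that $\T$ is $\nu_d$-finite and that $P\in\T$ is a $d$-silting object with an adjacent t-structure. Then $\U:=\add\{\nu_d^nP\mid n\in\Z\}$ is $d$-cluster tilting in $\T$.
\end{Thm}

The proof in \cite{HI} analyzes the indecomposable objects orthogonal to $\U$. We instead truncate an arbitrary object along the $\nu_d$-translates of the t-structure. The layers lie in translates of an analogue of Amiot's fundamental domain, and reordering them gives $\T=\U*\cdots*\U[d-1]$. This yields maximality and functorial finiteness together. For completeness we include the silting-silting correspondence (Theorem \ref{silt silt}). Its original proof is already short, and the gain there is small.

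\subsection*{Conventions}
Modules are right modules, and $D=\Hom_k(-,k)$. For a dg algebra $\Lambda$, the symbol $\Hom_\Lambda$ refers to the derived category $\D(\Lambda)$, and $\pvd\Lambda$ consists of the objects with finite dimensional total cohomology. The derived category of dg $(\Lambda,\Lambda')$-bimodules is $\D(\Lambda,\Lambda')$. We write $X\in\D^{\le n}$ or $X\in\D^{\ge n}$ when the cohomology of $X$ lies in the indicated degrees, $X^{\le n}$ and $X^{>n}$ for the cohomological truncations, and $\sup X:=\sup\{i\mid H^iX\neq0\}$. As in \cite{HI}, $\Lambda$ and $\Lambda'$ are \emph{quasi-equivalent} if tensoring with some bimodule gives an equivalence $\D(\Lambda)\simeq\D(\Lambda')$ sending $\Lambda$ to $\Lambda'$. Finally, $\X*\Y$ consists of the middle terms of triangles $X\to Z\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$.

\section{Preliminaries on silting objects and Calabi-Yau dg algebras}

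\subsection{Silting and cluster tilting subcategories}
An object $P$ of a triangulated category $\T$ is \emph{presilting} if $\Hom_\T(P,P[>\!0])=0$, and \emph{silting} if moreover $\thick P=\T$. Silting objects are ordered by setting $P\ge Q$ if $\Hom_\T(P,Q[>\!0])=0$.

Let $\T$ be Krull-Schmidt, $P$ silting and $\P=\add P$. By \cite[Proposition 2.23]{AI},
\begin{equation}\label{aisle}
\T^{\le0}_P:=\{X\in\T\mid\Hom_\T(P,X[>\!0])=0\}=\bigcup_{l\ge0}\P*\P[1]*\cdots*\P[l],
\end{equation}
and each term of the union is closed under direct summands \cite[Proposition 2.1]{IYo}. It follows that
\begin{equation}\label{interval}
\P*\cdots*\P[d-1]=\{X\in\T_P^{\le0}\mid\Hom_\T(X,P[\ge\!d])=0\},
\end{equation}
since an object on the right has no non-zero morphism to $\P[d]*\cdots*\P[l]$.

A subcategory $\U=\add\U$ is \emph{$d$-rigid} if $\Hom_\T(\U,\U[i])=0$ for $0<i<d$. It is \emph{$d$-cluster tilting} if in addition $\T=\U*\U[1]*\cdots*\U[d-1]$. The definition by functorial finiteness and orthogonality implies this one by \cite[Theorem 3.1]{IYo}. Conversely, the decomposition and its shift by $[1-d]$ provide the right and left $\U$-approximations of any object $X$, and these split when $X$ satisfies the respective orthogonality condition.

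\subsection{Calabi-Yau dg algebras and their cluster categories}\label{prelim CY}
Over a connective dg algebra $\Lambda$, the derived tensor product of $X\in\D^{\le m}$ and $Y\in\D^{\le n}$ lies in $\D^{\le m+n}$, and its cohomology in degree $m+n$ is $H^mX\otimes_{H^0\Lambda}H^nY$. This gives Nakayama's lemma:
\begin{equation}\label{NAK}
\sup X=\sup(X\lotimes_\Lambda H^0\Lambda)\quad\text{whenever }\sup X<\infty.
\end{equation}
The same holds for left modules.

A dg algebra $A$ is \emph{smooth} if $A\in\per A^e$, and \emph{$(d+1)$-Calabi-Yau} if moreover $\RHom_{A^e}(A,A^e)[d+1]\simeq A$ in $\D(A^e)$. For smooth $A$, let $\Theta$ be a cofibrant bimodule isomorphic to $\RHom_{A^e}(A,A^e)[d]$. Keller's \emph{Calabi-Yau completion} $\Pi_{d+1}(A)$ is the tensor algebra $T_A(\Theta)$, and it is $(d+1)$-Calabi-Yau \cite[Theorem 4.8]{Ke4}. For a finite dimensional hereditary algebra $A$ and $d\ge2$, we denote by $\C_d(A)$ the orbit category $(\per A)/\nu_d$, where $\nu=-\lotimes_ADA$. It is triangulated by \cite{Ke2}.

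\begin{Thm}\label{basic}
Let $d\ge1$, and let $\Pi$ be an $H^0$-finite connective $(d+1)$-Calabi-Yau dg algebra.
\begin{enumerate}
\item {\rm\cite[Lemma 4.1]{Ke3}} We have $\pvd\Pi\subset\per\Pi$, and there are isomorphisms
\begin{equation}\label{Serre}
\Hom_\Pi(M,X[j])\simeq D\Hom_\Pi(X,M[d+1-j])
\end{equation}
functorial in $M\in\pvd\Pi$ and $X\in\per\Pi$.
\item {\rm\cite[Section 2]{Am}, \cite[Section 2]{Gu1}, \cite[Section 5]{IYa}} The category $\per\Pi$ is Hom-finite and Krull-Schmidt, $\pi\colon\F\to\C(\Pi)$ is an equivalence, and $\pi\Pi$ is $d$-cluster tilting.
\item {\rm\cite[Section 4]{Am}, \cite[Section 4]{Gu1}} If $k$ is perfect, $d\ge2$ and $\Pi=\Pi_{d+1}(A)$ for a finite dimensional hereditary algebra $A$, then there is a triangle equivalence $\C(\Pi)\simeq\C_d(A)$ sending $\Pi$ to $A$.
\end{enumerate}
\end{Thm}

Part (3) is needed only for the implication (d)$\Rightarrow$(c).

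\section{$\F$-liftability and vanishing of cohomology}\label{sec lift}

In this section and the next, $d\ge2$ and $\Pi$ is an $H^0$-finite connective $(d+1)$-Calabi-Yau dg algebra. Replacing $\Pi$ by $\Pi^{\le0}$, we have an exact sequence of dg $\Pi$-bimodules
\[0\to I\to\Pi\xrightarrow{p}A\to0,\qquad A:=H^0\Pi.\]
Both $A$ and $I$ belong to $\per\Pi$, and $I\in\D^{\le-1}$. Condition (b) says that $I\in\D^{\le1-d}$. For $Y\in\per\Pi\cap\D^{\le0}$ and $j>0$, the long exact sequence and \eqref{Serre} give
\begin{equation}\label{HomI}
\Hom_\Pi(I,Y[j])\simeq\Hom_\Pi(A,Y[j+1])\simeq D\Hom_\Pi(Y,A[d-j]).
\end{equation}

The aim of this section is the equivalence (a)$\Leftrightarrow$(b), which holds over any field.

\begin{Thm}\label{ab}
If $A$ is hereditary, then $\Pi$ is $\F$-liftable if and only if $I\in\D^{\le1-d}$.
\end{Thm}

We prepare two lemmas, in which $A$ need not be hereditary.

\begin{Lem}\label{compare}
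For $X,Y\in\per\Pi$, the map $\Hom_\Pi(X,Y)\to\Hom_{\C(\Pi)}(\pi X,\pi Y)$ is
\begin{enumerate}
\item injective if $\Hom_\Pi(Y,X[d+1])=0$;
\item surjective if $\Hom_\Pi(Y,X[d])=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
In the triangle $X^{\le n}\to X\to X^{>n}$, the last term lies in $\pvd\Pi$. Any morphism from $X$ to an object of $\pvd\Pi$ factors through $X^{>n}$ for $n\ll0$. Hence, for $n\ll0$, a given morphism $X\to Y$ killed by $\pi$ comes from $\Hom_\Pi(X^{>n},Y)$, and a given morphism $\pi X\to\pi Y$ is represented by a morphism $X^{\le n}\to Y$. The obstruction to extending the latter to $X$ lies in $\Hom_\Pi(X^{>n},Y[1])$. Since $Y$ is perfect, for $j=0,1$ and $n\ll0$ we have
\[\Hom_\Pi(X^{>n},Y[j])\simeq D\Hom_\Pi(Y,X^{>n}[d+1-j])\simeq D\Hom_\Pi(Y,X[d+1-j]).\qedhere\]
\end{proof}

\begin{Lem}\label{generate}
If $T\in\F$ is presilting and $\pi T$ is $d$-cluster tilting, then $T$ is silting.
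\end{Lem}

\begin{proof}
Put $\E_l:=\add T*\cdots*\add T[l]$. We claim that every object of $\add\pi T*\cdots*\add\pi T[l]$ is isomorphic to an object of $\pi\E_l$. For $l=0$ this holds since $\F\to\C(\Pi)$ is an equivalence. For $l>0$, such an object is by induction the cone of a morphism $\pi T'[l-1]\to\pi E$ with $T'\in\add T$ and $E\in\E_{l-1}$. As $T$ is presilting, $\Hom_\Pi(E,T'[l-1+d])=0$. So the morphism lifts by Lemma \ref{compare}(2), and the claim follows.

In particular, for $X:=\Pi[d-1]$ there is an isomorphism $\pi X\simeq\pi E$ with $E\in\E_{d-1}$. Since $T\in\F$, the object $E$ is an iterated extension of objects of $\add\Pi[j]$ with $0\le j\le2d-2$. Thus
\[\Hom_\Pi(X,E[d])=H^1E=0\quad\text{and}\quad\Hom_\Pi(E,X[d])=\Hom_\Pi(E,\Pi[2d-1])=0.\]
By Lemma \ref{compare}(2), the isomorphism and its inverse lift to morphisms $X\to E\to X$. Their composite is the identity by Lemma \ref{compare}(1). Hence $\Pi\in\thick T$.
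\end{proof}

\begin{proof}[Proof of Theorem \ref{ab}]
For $X\in\per\Pi$ we write $\overline X:=X\lotimes_\Pi A\in\per A$.

Suppose that $\Pi$ is $\F$-liftable. By \eqref{HomI} with $Y=\Pi$, we have $\Hom_\Pi(I,\Pi[>\!d])=0$, so $I[-1]\in\F$ by \eqref{interval}. Since $\pi I[-1]\simeq\pi\Pi[-1]$ is $d$-cluster tilting, $I$ is silting. Now \eqref{HomI} with $Y=I$ shows that
\[W:=\RHom_A(\overline I,A)\simeq\RHom_\Pi(I,A)\in\D^{\ge d}.\]
As $A$ is hereditary, $\overline I\simeq\RHom_{A^{\rm op}}(W,A)$ lies in $\D^{\le1-d}$. So does $I$, by \eqref{NAK}.

Suppose conversely that $I\in\D^{\le1-d}$, and let $X,Y\in\F$. Note that $\Hom_\Pi(X,\D^{\le-d})=0$. The first term of the triangle $Y\lotimes_\Pi I\to Y\to\overline Y$ lies in $\D^{\le1-d}$. Therefore
\begin{equation}\label{reduce}
\Hom_\Pi(X,Y[i])\to\Hom_\Pi(X,\overline Y[i])\simeq\Hom_A(\overline X,\overline Y[i])
\end{equation}
is surjective for $i=0$ and bijective for $i>0$. In particular, if $X$ is indecomposable, then $\End_A(\overline X)$ is a quotient of a local ring. Since $A$ is hereditary, $\overline X$ is then a shift of a module.

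Let $T\in\F$ be such that $\pi T$ is $d$-cluster tilting. By Lemma \ref{generate}, it suffices to show that $T$ is presilting. If not, then $\Hom_\Pi(X,Y[i])\ne0$ for some $i>0$ and some indecomposable summands $X,Y$ of $T$. We have $i<d$ because $X,Y\in\F$, so $\pi$ kills this space. Lemma \ref{compare}(1) then forces $\Hom_\Pi(Y,X[d+1-i])\neq0$. Write $\overline X=M[a]$ and $\overline Y=N[b]$ with $A$-modules $M$ and $N$. By \eqref{reduce},
\[\Ext_A^{i+b-a}(M,N)\ne0\quad\text{and}\quad\Ext_A^{d+1-i+a-b}(N,M)\neq0.\]
The two degrees add up to $d+1\ge3$, which is impossible over a hereditary algebra.
\end{proof}

\section{Classification of Calabi-Yau dg algebras with hereditary $H^0\Pi$}

We keep the setting of Section \ref{sec lift}, and assume that $k$ is perfect and $A$ is hereditary. The following is the implication (b)$\Rightarrow$(d).

\begin{Thm}\label{bd}
If $I\in\D^{\le1-d}$, then $\Pi$ is quasi-equivalent to $\Pi_{d+1}(A)$.
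\end{Thm}

Perfectness of $k$ enters through one classical fact: there is an exact sequence
\begin{equation}\label{resolution}
0\to P_1\to P_0\to A\to0
\end{equation}
with finitely generated projective $A$-bimodules $P_0$ and $P_1$. Indeed, $S:=A/\rad A$ is separable, so every simple bimodule is a summand of $\Hom_k(S,S)$, and $\Ext^2_{A^e}(A,\Hom_k(S,S))\simeq\Ext^2_A(S,S)=0$. It follows that $\Theta\in\D^{\le1-d}$. Tensoring $DA$ on both sides with the complex $P_1\to P_0$ also shows that $DA$ has projective dimension at most $2$ over $A^e$.

We first split the projection $p$.

\begin{Lem}\label{section}
After replacing $\Pi$ by a quasi-equivalent dg algebra, we may assume that there is a morphism of dg algebras $s\colon A\to\Pi$ with $ps=1_A$.
\end{Lem}

\begin{proof}
Since $H^0(A^{\rm op}\otimes_k\Pi)=A^e$, the functor $-\lotimes_\Pi A\colon\D(A,\Pi)\to\D(A,A)$ restricts to an equivalence $\add(A\otimes_k\Pi)\simeq\add(A\otimes_kA)$. Lift the map $P_1\to P_0$ of \eqref{resolution} along this equivalence, and let $X$ be a cofibrant bimodule representing the cone of the lift. Then $X\in\D^{\le0}$ and $X\lotimes_\Pi A\simeq A$, so $H^0X\simeq A$ as bimodules. The element $1\in H^0X$ defines a morphism $\Pi\to X$ in $\D(\Pi)$. It becomes invertible under $-\lotimes_\Pi A$, so it is invertible by \eqref{NAK} applied to its cone.

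As $X$ is also cofibrant over $\Pi$, its dg endomorphism algebra $E$ over $\Pi$ is quasi-equivalent to $\Pi$. The left action of $A$ on $X$ is a morphism of dg algebras $s\colon A\to E^{\le0}$, and it induces the identity $A\to H^0E=\End_A(H^0X)=A$. We replace $\Pi$ by $E^{\le0}$.
\end{proof}

Our hypotheses on $\Pi$ are invariant under quasi-equivalence, so we fix such an $s$. Then $\Pi=A\oplus I$ as dg $A$-bimodules. The next statement is the heart of the proof.

\begin{Prop}\label{key}
If $I\in\D^{\le1-d}$, then $I\simeq\Theta\otimes_A\Pi$ in $\D(A,\Pi)$.
\end{Prop}

\begin{proof}
We determine the dual $I^*:=\RHom_\Pi(I,\Pi)\in\D(\Pi,A)$. By \eqref{HomI} with $Y=\Pi$, its only cohomology in positive degrees is
\[H^dI^*\simeq\Hom_\Pi(A,\Pi[d+1])\simeq D\Hom_\Pi(\Pi,A)=DA.\]
These are isomorphisms of $A$-bimodules: the first is a connecting map for a sequence of bimodules, and the second is functorial in the objects $A$ and $\Pi$. Restricting along $s$, we obtain a triangle
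\[(I^*)^{\le0}\to I^*\to DA[-d]\to(I^*)^{\le0}[1]\]
in $\D(A,A)$. Its last morphism vanishes, since the bimodule $DA$ has projective dimension at most $2<d+1$. Choose a section $DA[-d]\to I^*$, and extend it by adjunction to a triangle in $\D(\Pi,A)$:
\begin{equation}\label{phi}
\Pi\lotimes_ADA[-d]\xrightarrow{\ \varphi\ }I^*\to C\to\Pi\lotimes_ADA[1-d].
\end{equation}
We show that $C=0$ by bounding its degrees from both sides.

As a complex, the source of $\varphi$ is the direct sum of $DA[-d]$ and $I\lotimes_ADA[-d]$. The first summand accounts exactly for $H^{>0}I^*$. The second lies in $\D^{\le1}$ by our assumption on $I$. Thus $H^j\varphi$ is surjective for $j\ge1$ and injective for $j\ge2$. Hence $C\in\D^{\le0}$, and so $A\lotimes_\Pi C\in\D^{\le0}$.

On the other hand, since $I$ is perfect over $\Pi$, applying $A\lotimes_\Pi-$ to \eqref{phi} gives a triangle
\[\RHom_\Pi(I,A)\to A\lotimes_\Pi C\to DA[1-d]\to\RHom_\Pi(I,A)[1].\]
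The first term lies in $\D^{\ge1}$ because $I\in\D^{\le-1}$, and the third does because $d\ge2$. Hence $A\lotimes_\Pi C\in\D^{\ge1}$. It follows that $A\lotimes_\Pi C=0$, and $C=0$ by \eqref{NAK}.

Now dualize $\varphi$. Since $DA$ is perfect as a left $A$-module, we obtain
\[I\simeq\RHom_{\Pi^{\rm op}}(I^*,\Pi)\simeq\RHom_{A^{\rm op}}(DA,\Pi)[d]\simeq\RHom_{A^{\rm op}}(DA,A)[d]\lotimes_A\Pi\]
in $\D(A,\Pi)$. Finally, $\RHom_{A^{\rm op}}(DA,A)\simeq\RHom_{A^e}(A,\Hom_k(DA,A))\simeq\RHom_{A^e}(A,A^e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bd}]
By adjunction and cofibrancy of $\Theta$, the isomorphism of Proposition \ref{key} is represented by a quasi-isomorphism
\[\psi\colon\Theta\otimes_A\Pi\to I,\qquad\theta\otimes x\mapsto u(\theta)x,\]
for some morphism $u\colon\Theta\to I$ of dg $A$-bimodules. Let $f\colon B:=T_A(\Theta)\to\Pi$ be the morphism of dg algebras determined by $s$ and $u$. With respect to $B=A\oplus(\Theta\otimes_AB)$ and $\Pi=A\oplus I$, we have
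\[f=1_A\oplus\bigl(\psi\circ(1_\Theta\otimes f)\bigr).\]
Therefore $\cone f$ is quasi-isomorphic to $\Theta\lotimes_A\cone f$. Since $\cone f\in\D^{\le0}$ and $\Theta\in\D^{\le-1}$, induction gives $\cone f\in\D^{\le-n}$ for all $n$. Thus $f$ is a quasi-isomorphism.
\end{proof}

We can now complete the classification.

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Leftrightarrow$(b) is Theorem \ref{ab}, and (b)$\Rightarrow$(d) is Theorem \ref{bd}.

(d)$\Rightarrow$(c) A quasi-equivalence preserves $\per$, $\pvd$ and the free module, so Theorem \ref{basic}(3) applies.

(c)$\Rightarrow$(b) Let $1\le i\le d-2$. By Lemma \ref{compare}(1), $H^{-i}\Pi$ embeds into
\[\Hom_{\C(\Pi)}(\pi\Pi,\pi\Pi[-i])\simeq\Hom_{\C_d(A)}(A,A[-i])=\bigoplus_{n\in\Z}H^{-i}(\nu_d^nA).\]
As $A$ is hereditary, $\nu_d^nA$ lies in $\D^{\ge0}$ for $n\ge0$ and in $\D^{\le1-d}$ for $n<0$. So the sum is zero.
\end{proof}

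\section{Silting correspondences}

This section is independent of the previous two. In both proofs, the $d$-silting condition is used to say that a functor $G$ preserves an aisle.

\subsection{Silting-CT correspondence via fundamental domains}

\begin{proof}[Proof of Theorem \ref{orbit}]
Put $G:=\nu_d^{-1}$ and $\P:=\add P$. Serre duality reads
\begin{equation}\label{SerreG}
\Hom_\T(GX,Y[i])\simeq D\Hom_\T(Y,X[d-i]).
\end{equation}
Consider the aisles $\X_n:=G^n\T_P^{\le0}$ and their right orthogonals $\Y_n$. By \eqref{aisle}, we have $\Y_n=\{Y\mid\Hom_\T(G^nP,Y[\le\!0])=0\}$, and $GP\in\X_0$ implies $\X_{n+1}\subset\X_n$. Hence
\begin{equation}\label{forward}
\Hom_\T(G^mP,G^nP[>\!0])=0\quad\text{for }m\le n.
\end{equation}
Together with \eqref{SerreG}, this shows that $\U$ is $d$-rigid. Moreover, \eqref{SerreG} and \eqref{interval} give
\[\F_P:=\X_0\cap\Y_1=\P*\P[1]*\cdots*\P[d-1].\]

Let $X\in\T$. By $\nu_d$-finiteness and \eqref{SerreG}, we have $X\in\X_a\cap\Y_b$ for some $a<b$. Truncation gives a triangle $X'\to X\to X''\to X'[1]$ with $X'\in\X_{a+1}$ and $X''\in\Y_{a+1}$. Its rotations show that $X''\in\X_a\cap\Y_{a+1}=G^a\F_P$ and $X'\in\X_{a+1}\cap\Y_b$. Since $\X_b\cap\Y_b=0$, iteration yields
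\[X\in G^{b-1}\F_P*\cdots*G^{a+1}\F_P*G^a\F_P.\]
This is a $*$-product of factors $G^n\P[i]$ with $0\le i<d$, in which $n$ weakly decreases from left to right. If $n\ge m$ and $i\ge j$, then every triangle defining $G^n\P[i]*G^m\P[j]$ splits by \eqref{forward}, so this product is contained in $G^m\P[j]*G^n\P[i]$. We may therefore sort the factors by increasing $i$, each step exchanging two neighbours that are still in their original relative order. The factors with a common value of $i$ keep their order, so their product splits as well and is contained in $\U[i]$. Thus $X\in\U*\U[1]*\cdots*\U[d-1]$.
\end{proof}

\subsection{Silting-silting correspondence via Calabi-Yau completions}
Let $A$ be any smooth dg algebra, $d\ge0$ and $\Pi=\Pi_{d+1}(A)$. Following \cite{HI}, we define $d$-silting objects and $\nu_d$-finiteness for $\per A$ by using $G:=-\lotimes_A\Theta\colon\D(A)\to\D(A)$ in place of $\nu_d^{-1}$.

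\begin{Thm}[{\cite[Theorem 1.3]{HI}}]\label{silt silt}
Let $P\in\per A$.
\begin{enumerate}
\item $P$ is $d$-silting if and only if $P\lotimes_A\Pi$ is silting. For $d$-silting objects $P$ and $Q$, we have $P\ge Q$ if and only if $P\lotimes_A\Pi\ge Q\lotimes_A\Pi$.
\item Let $d\ge1$, and let $\per A$ be Hom-finite and $\nu_d$-finite. If $P$ is $d$-silting, then $P\lotimes_A\Pi$ is $d$-cluster tilting in $\C(\Pi)$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) The composite $A\to\Pi\to A$ is the identity. Inducing along these two maps, we see that $P$ generates $\per A$ if and only if $P\lotimes_A\Pi$ generates $\per\Pi$. For $Q\in\per A$, adjunction gives
\begin{equation}\label{sum}
\Hom_\Pi(P\lotimes_A\Pi,Q\lotimes_A\Pi[i])\simeq\bigoplus_{n\ge0}\Hom_A(P,G^nQ[i]).
\end{equation}
If $P\lotimes_A\Pi$ is silting, the terms $n=0,1$ for $Q=P$ show that $P$ is $d$-silting. Conversely, let $P$ be $d$-silting. The aisle $\X:=\{X\in\D(A)\mid\Hom_A(P,X[>\!0])=0\}$ is generated by $P$ under $[1]$, extensions and coproducts \cite[Section 4]{AI}. So $GP\in\X$ implies $G\X\subset\X$. Hence \eqref{sum} vanishes for all $i>0$ if and only if $Q\in\X$, which proves the remaining claims.

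(2) We argue as in \cite{HI}. The dg algebra $\REnd_\Pi(P\lotimes_A\Pi)$ is connective by (1) and $H^0$-finite by \eqref{sum}. It is dg Morita equivalent to $\Pi$, and hence $(d+1)$-Calabi-Yau. Theorem \ref{basic}(2) applies to it.
\end{proof}

\begin{Rem}
Hom-finiteness in (2) is implicit in \cite{HI}, whose proof uses $\dim_kH^0\Pi<\infty$. It cannot be omitted. For $d\ge2$, the algebra $A=k[x]$ is $\nu_d$-finite, since $\Theta\simeq A[d-1]$. The cohomological functor $H^1(-)\otimes_{k[x]}k(x)$ descends to $\C(\Pi)$. It vanishes on $\Pi[i]$ for $i\ge0$ but not on $\Pi[-1]$, so $\Pi$ is not $d$-cluster tilting.
\end{Rem}

\end{document}
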